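# Wigner's theorem for Hilbert modules over arbitrary C\*-algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all maps $T$ between Hilbert modules over an arbitrary C\*-algebra $A$ that satisfy $|\langle Tx,Ty\rangle|=|\langle x,y\rangle|$. No linearity, continuity, surjectivity or fullness is assumed. Every solution is a scalar phase times a module isometry if and only if $A$ is prime and $A\ne\mathbb C$. In general the phases are central, an antiunitary part lives on a commutative quotient, and there is one further invariant, a line bundle on the spectrum. We determine which bundles occur, and show that they can be nontrivial even for bijections of a module onto itself. We also prove that a surjection preserving only the numbers $\|\langle x,y\rangle\|$, between modules over possibly different algebras, is induced by a Jordan \*-isomorphism of the algebras of compact operators.

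## 1. Introduction and results

Let $E,F$ be right Hilbert modules over a C\*-algebra $A$. Inner products are linear in the second variable, $|a|=(a^*a)^{1/2}$, and $\mathbb T$ is the unit circle. A *Wigner map* is any function $T:E\to F$ with
$$|\langle Tx,Ty\rangle|=|\langle x,y\rangle|\qquad(x,y\in E).\tag{W}$$
An *isometry* is a linear module map that preserves inner products. It need not be adjointable or surjective.

For $A=\mathbb C$, Wigner's theorem says that $Tx=\varphi(x)Ux$, where $\varphi(x)\in\mathbb T$ and $U$ is a linear or conjugate-linear isometry [Ba, Ge]. Molnár [M1] introduced (W) for Hilbert modules and asked what happens when $A$ is infinite dimensional.

### Previous results

The form $Tx=\varphi(x)Ux$, with $\varphi$ scalar and $U$ an isometry, has been proved in the following cases:

* surjective maps on modules of sufficiently large dimension over $M_d(\mathbb C)$, $d>1$, and surjective maps on the single module $E=A$ for unital prime $A$ (Molnár [M1]);
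* all modules over $M_d(\mathbb C)$, $d>1$ (Molnár [M2]);
* all modules over the compact operators $\mathcal K(H)$, $\dim H>1$ (Bakić and Guljaš [BG1]);
* all modules over algebras with $\mathcal K(H)\subseteq A\subseteq\mathcal B(H)$, $\dim H>1$ (Bakić and Guljaš [BG2]).

To my knowledge the last result is the strongest available. It requires minimal projections, so it does not cover any factor of type II or III, or any non-elementary simple C\*-algebra.

Related theorems for general C\*-algebras assume more regularity. The orthogonality preservers of Leung, Ng and Wong [LNW] are assumed to be module maps. The pure-state symmetries of Shultz [Sh] and of Landsman and Rang [LR] are assumed to be uniformly continuous.

### The general solution

We use the following notation, explained fully in Section 2. Let $\hat A$ be the spectrum of $A$. The *support* of $x\in E$ is the open set
$$O_x=\{\pi\in\hat A:\pi(\langle x,x\rangle)\neq0\},$$
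and $O_E=\bigcup_xO_x$. A *phase for $x$* is a continuous function $\varphi_x:O_x\to\mathbb T$. It acts on any vector $y$ with that support, giving a vector $\varphi_x\cdot y$.

A Hermitian line bundle $L$ on $O_E$ defines a twisted module $E\otimes L$. A section $s$ of $L$ over $O_x$ defines a vector $x\otimes s$ in it. Restriction to a closed set $Y\subseteq\hat A$ means passing to the corresponding quotient. A bar denotes the conjugate of a module over a commutative algebra.

**Theorem A.** *Let $A$ be any C\*-algebra. A map $T:E\to F$ is a Wigner map if and only if there exist*

* *closed sets $X_+,X_-$ with $X_+\cup X_-=\hat A$, where $X_-$ consists of characters;*
* *Hermitian line bundles $L_\pm$ on $X_\pm\cap O_E$, with continuous unit sections $s_x^\pm$ over $X_\pm\cap O_x$ for every $x\in E$;*
* *isometries $U_+:E|_{X_+}\otimes L_+\to F|_{X_+}$ and $U_-:\overline{E|_{X_-}}\otimes L_-\to F|_{X_-}$,*

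*such that for every $x\in E$*
$$(Tx)|_{X_+}=U_+\big(x|_{X_+}\otimes s_x^+\big),\qquad (Tx)|_{X_-}=U_-\big(\overline{x|_{X_-}}\otimes s_x^-\big).$$
*If $A$ has no nonzero commutative ideal, one can take $X_-=\emptyset$, so that*
$$Tx=U(x\otimes s_x).\tag{1}$$

We say that maps of the form (1) have *linear type*. Call two Wigner maps $T_1,T_2$ on $E$ *equivalent* if $T_2x=\varphi_x\cdot WT_1x$ for some phases $\varphi_x$ and some unitary $W$ between the closed submodules generated by their ranges. Let $\operatorname{Tw}(E)$ be the group of isomorphism classes of Hermitian line bundles on $O_E$ that are trivial over every $O_x$.

**Theorem B.** *The bundle $L$ in (1) is determined by $T$ up to isomorphism. The assignment $T\mapsto[L]$ is a bijection from the equivalence classes of Wigner maps of linear type on $E$ onto $\operatorname{Tw}(E)$. The bundle is trivial if and only if*
$$Tx=\varphi_x\cdot Ux\qquad(x\in E)\tag{2}$$
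*for an isometry $U:E\to F$ and phases $\varphi_x$.*

The next result includes all the results on (W) listed above. It also gives the exact range of validity of their conclusion.

**Theorem C.** *Let $A\ne0$.*

1. *Every Wigner map between Hilbert $A$-modules has the form $Tx=\varphi(x)Ux$, with $\varphi:E\to\mathbb T$ and $U$ an isometry, if and only if $A$ is prime and $A\neq\mathbb C$. This covers all simple C\*-algebras and all factors other than $\mathbb C$.*
2. *If $A$ is a von Neumann algebra, every Wigner map has the form $Tx=(Ux)\varphi(x)$, where each $\varphi(x)$ is a central unitary of $A$. Here $U$ is real-linear and*
$$\langle Ux,Uy\rangle=(1-z)\langle x,y\rangle+z\langle y,x\rangle$$
*for a central projection $z$ such that $zA$ is commutative.*
3. *If $A$ has no nonzero commutative ideal and $O_e=O_E$ for some $e\in E$, every Wigner map on $E$ has the form (2). This covers every module over a separable stable C\*-algebra.*

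The line bundle cannot be omitted in general, even in Molnár's original setting of surjective maps of a module onto itself.

**Theorem D.** *For each $d\ge2$ there is a compact metrizable space $X$ such that, over $A=C(X,M_d)$:*

1. *there is a bijective Wigner map between two Hilbert modules that are not unitarily isomorphic;*
2. *there is a bijective Wigner map $T:E\to E$ that is not of the form (2).*

### A numerical version

For surjective maps we can work with numerical data alone and allow the algebra to change. Let $\theta_x\in\mathcal K(E)$ be the operator $y\mapsto x\langle x,y\rangle$, and put $P(E)=\{\theta_x:x\in E\}$. For a unit vector in a Hilbert space, $\theta_x$ is the projection onto its ray.

**Theorem E.** *Let $E$ and $F$ be Hilbert modules over arbitrary C\*-algebras $A$ and $B$. Let $T:E\to F$ be surjective, or more generally assume $\{\theta_{Tx}:x\in E\}=P(F)$. Then*
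$$\|\langle Tx,Ty\rangle\|=\|\langle x,y\rangle\|\qquad(x,y\in E)\tag{N}$$
*if and only if there is a Jordan \*-isomorphism $J:\mathcal K(E)\to\mathcal K(F)$ with $\theta_{Tx}=J(\theta_x)$ for all $x$.*

**Corollary F.** *If such a map exists, $E$ and $F$ are full, and $A$ is prime, then $A$ is Morita equivalent to $B$ or to $B^{\mathrm{op}}$. For separable simple $A$ and $B$, such a Morita equivalence exists if and only if some nonzero modules $E,F$ admit a bijection satisfying (N).*

For $A=B=\mathbb C$, Theorem E is the bijective Wigner theorem. For unital algebras with $E=A$ and $F=B$, it amounts to the description of maps on positive cones that preserve the norm of products; see Hatori and Oi [HO] and the work of Molnár cited there. Those results do not apply to general modules, since $P(E)$ need not be convex.

### Method

We recover a map on rays in each irreducible representation directly from (W), using Kadison's transitivity theorem in place of minimal projections. Bargmann's triple product [Ba] then separates the linear and antilinear parts. A functional calculus argument shows that the relative phases are automatically continuous, although $\hat A$ need not be Hausdorff. These relative phases are the transition functions of $L$.

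## 2. Fibres, phases and twists

We use standard facts on C\*-algebras and Hilbert modules from [Pe, RW], including the correspondence between closed ideals and open subsets of the spectrum. We also use three classical theorems.

* **Wigner's theorem, non-bijective form** [Ba, Ge]. A map from the rays of one complex Hilbert space to the rays of another that preserves $|\langle\xi,\eta\rangle|$ for unit vectors is induced by a linear or conjugate-linear isometry.
* **Kadison's transitivity theorem** [Pe, §2.7]. If a C\*-algebra acts irreducibly on $H$, then any bounded self-adjoint operator on $H$ agrees, on any given finite-dimensional subspace, with a self-adjoint element of the algebra.
* **The Dauns–Hofmann theorem** [Pe, §4.4]. If $f\in C_b(\hat A)$ and $a\in A$, there is $f\cdot a\in A$ with $\pi(f\cdot a)=f(\pi)\pi(a)$ for all $\pi\in\hat A$.

### Fibres

Choose a representative $\pi:A\to\mathcal B(H_\pi)$ of each point of $\hat A$. The *fibre* of $E$ at $\pi$ is the Hilbert space $E_\pi=E\otimes_\pi H_\pi$. Each $x\in E$ gives an operator $x_\pi:H_\pi\to E_\pi$, $h\mapsto x\otimes h$, and
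$$x_\pi^*y_\pi=\pi(\langle x,y\rangle),\qquad (xa)_\pi=x_\pi\pi(a),\qquad \|x\|=\sup_\pi\|x_\pi\|.$$
Thus $O_x=\{\pi:x_\pi\ne0\}$. Likewise we write $O_a=\{\pi:\pi(a)\ne0\}$ for $a\in A$. If $\pi$ is a character, we identify $x_\pi$ with the vector $x_\pi1\in E_\pi$. An isometry $U:E\to F$ induces linear isometries $U_\pi:E_\pi\to F_\pi$ with $(Ux)_\pi=U_\pi x_\pi$.

**Lemma 1.** *Let $v:H_\pi\to E_\pi$ be a partial isometry of finite rank, and let $M\subseteq H_\pi$ and $N\subseteq E_\pi$ be finite dimensional. There is $x\in E$ with $\|x\|\le1$, $x_\pi|_M=v|_M$ and $x_\pi^*|_N=v^*|_N$.*

*Proof.* The linking algebra
$$\mathcal K(E\oplus A)=\begin{pmatrix}\mathcal K(E)&E\\E^*&A\end{pmatrix}$$
acts on $E_\pi\oplus H_\pi$. An operator in its commutant commutes with the corner $A$, so it restricts to a scalar on $H_\pi$. It is then the same scalar on all vectors $x_\pi h$, whose span is dense in $E_\pi$. So the action is irreducible.

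Enlarge $M$ and $N$ to contain the ranges of $v^*$ and $v$. Then $N\oplus M$ is invariant under the self-adjoint contraction $w=\begin{pmatrix}0&v\\v^*&0\end{pmatrix}$. Choose a self-adjoint $b$ in the linking algebra that agrees with $w$ on $N\oplus M$. For $f(t)=\max(-1,\min(t,1))$, the contraction $f(b)$ also agrees with $w$ there. Let $x$ be its upper right entry. ∎

In particular, every vector of $E_\pi$ has the form $x_\pi h$.

### Phases

Let $y\in E$ and $f\in C_b(O_y)$. Let $(u_\lambda)$ be an approximate unit of the ideal with spectrum $O_y$, so that $yu_\lambda\to y$. The Dauns–Hofmann theorem for that ideal defines $f\cdot u_\lambda$. Computing in fibres gives
$$\|y(f\cdot u_\lambda)-y(f\cdot u_\mu)\|\le\|f\|_\infty\|yu_\lambda-yu_\mu\|.$$
Hence $f\cdot y:=\lim_\lambda y(f\cdot u_\lambda)$ exists and lies in the closed submodule generated by $y$. Its fibres are $f(\pi)y_\pi$ on $O_y$ and zero elsewhere. If $f$ is defined on a larger set, we first restrict it to $O_y$.

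### Twists

Let $L$ be a Hermitian line bundle on $O_E$, that is, a locally trivial complex line bundle with continuous $\mathbb T$-valued transition functions. For $x\in E$ and a bounded continuous section $s$ of $L$ over $O_x$, let $x\otimes s$ be the field of operators
$$H_\pi\to E_\pi\otimes L_\pi,\qquad h\mapsto x_\pi h\otimes s(\pi),$$
taken to be zero outside $O_x$. Pointwise operations on these fields give
$$(x\otimes s)a=xa\otimes s,\qquad \langle x\otimes s,y\otimes t\rangle=\langle s,t\rangle\cdot\langle x,y\rangle\in A.$$
The second expression makes sense because $O_{\langle x,y\rangle}\subseteq O_x\cap O_y$. The closed span of these fields in the supremum norm is a Hilbert $A$-module, denoted $E\otimes L$. A trivialization of $L$ identifies it with $E$.

### Restrictions and conjugates

For closed $Y\subseteq\hat A$ put $I_Y=\bigcap_{\pi\in Y}\ker\pi$. Then $E|_Y=E/\overline{EI_Y}$ is a Hilbert module over $A/I_Y$. This algebra has spectrum $Y$, and the fibre of $E|_Y$ at $\pi\in Y$ is $E_\pi$.

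If $G$ is a Hilbert module over a commutative algebra, its conjugate $\overline G$ has the operations $\bar xb=\overline{xb^*}$ and $\langle\bar x,\bar y\rangle=\langle y,x\rangle$. Its fibres are the conjugate Hilbert spaces $\overline{G_\pi}$.

## 3. Wigner's theorem in each fibre

Let $T:E\to F$ be a Wigner map. We say that $T$ is *linear at $\pi$* if there is a linear isometry $V:E_\pi\to F_\pi$ with
$$(Tx)_\pi\in\mathbb T\,Vx_\pi\qquad(x\in E).$$
We say that $T$ is *antilinear at $\pi$* if $\pi$ is a character and the same relation holds, between vectors, for a conjugate-linear isometry $V$.

**Proposition 2.** *At every $\pi\in\hat A$, the map $T$ is linear or antilinear.*

*Proof.* Fix $\pi$. Write $H$ for $H_\pi$, $x$ for $x_\pi$, and $x'$ for $(Tx)_\pi$. Taking $x=y$ in (W), and separately squaring (W), gives
$$x'^*x'=x^*x,\qquad \|x'^*y'h\|=\|x^*yh\|\qquad(x,y\in E,\ h\in H).\tag{3}$$
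If $E_\pi=0$, every $x'$ vanishes and there is nothing to prove. Assume $E_\pi\ne0$ and fix a unit vector $h_0\in H$.

Call $\xi'\in F_\pi$ a *partner* of $\xi\in E_\pi$ if
$$\|\xi'\|=\|\xi\|\quad\text{and}\quad\|x'^*\xi'\|=\|x^*\xi\|\ \text{ for all }x\in E.$$
By (3), $y'h$ is a partner of $yh$. So every vector has a partner. The relation is preserved when both vectors are scaled by the same number, or when either is multiplied by an element of $\mathbb T$.

Given unit vectors $\xi,\eta\in E_\pi$, apply Lemma 1 to the rank-one partial isometry $h_0\mapsto\xi$. This gives $x\in E$ with
$$\|x\|\le1,\qquad xh_0=\xi,\qquad x^*\xi=h_0,\qquad x^*\eta=\langle\xi,\eta\rangle h_0.\tag{4}$$

*Step 1: unit vectors with a common partner are proportional.* If $\xi,\eta$ have a common partner, (4) gives $1=\|x^*\xi\|=\|x^*\eta\|=|\langle\xi,\eta\rangle|$.

*Step 2: partners are unique up to a factor in $\mathbb T$.* Let $\xi'$ be a partner of a unit vector $\xi$, and take $x$ as in (4). The vector $k=x'^*\xi'$ has norm one. Since $x'$ is a contraction and $\langle\xi',x'k\rangle=1$, we have $x'k=\xi'$. Thus $\xi'$ is also a partner of $xk$. By Step 1, $xk=t\xi$ for some $t\in\mathbb T$. Then
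$$k=x'^*x'k=x^*xk=th_0,$$
and so $\xi'=t\,x'h_0$.

*Step 3: partners have the same transition probabilities.* Let $\xi',\eta'$ be partners of unit vectors $\xi,\eta$, and take $x$ as in (4). By Step 2,
$$|\langle\xi',\eta'\rangle|=|\langle h_0,x'^*\eta'\rangle|\le\|x'^*\eta'\|=\|x^*\eta\|=|\langle\xi,\eta\rangle|.\tag{5}$$
In particular, any two orthogonal vectors have orthogonal partners.

Now let $l\in H$ be orthogonal to $h_0$. By (4), $xl\perp\eta$. Hence $x'l\perp\eta'$, which means $l\perp x'^*\eta'$. So $x'^*\eta'\in\mathbb Ch_0$, and equality holds in (5).

*Step 4: the phase does not depend on $h$.* By Steps 2 and 3, Wigner's theorem applies to the map $\mathbb C\xi\mapsto\mathbb C\xi'$. We obtain a linear or conjugate-linear isometry $V:E_\pi\to F_\pi$ with
$$x'h\in\mathbb T\,Vxh\qquad(x\in E,\ h\in H).\tag{6}$$
If $\dim E_\pi=1$, we choose $V$ linear. If $\dim H=1$, the proposition is proved. So assume $\dim H\ge2$.

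Suppose $x$ has rank at least two. Write $x'h=t(h)Vxh$ whenever $xh\ne0$. Let $xh,xk$ be linearly independent, and apply (6) to $h+ck$ with $c\in\mathbb C$. Comparing coefficients gives
$$c\,t(k)=c\,t(h)\quad\text{if $V$ is linear},\qquad c\,t(k)=\bar c\,t(h)\quad\text{if $V$ is conjugate-linear}.$$
The second identity cannot hold for both $c=1$ and $c=i$. So $V$ is linear and $t(h)=t(k)$. If $xh,xk$ are nonzero and dependent, compare both with a third vector whose image is independent of them. Thus $t$ is constant and $x'\in\mathbb T\,Vx$.

If $\dim E_\pi\ge2$, Lemma 1 provides an $x$ of rank at least two. So $V$ is linear in all cases with $\dim H\geq 2$. Finally, if $x$ has rank at most one, the linear operators $x'$ and $Vx$ have the same kernel, of codimension at most one. Then (6) gives $x'\in\mathbb T\,Vx$ directly. ∎

**Lemma 3.** *The set $\Omega$ of points at which $T$ is not linear is open. The map $T$ is antilinear at every point of $\overline\Omega$.*

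*Proof.* For $x,y,z\in E$ consider the following elements of $A$:
$$\Delta=\langle x,y\rangle\langle y,z\rangle\langle z,x\rangle,\qquad \Delta'=\langle Tx,Ty\rangle\langle Ty,Tz\rangle\langle Tz,Tx\rangle.$$
Phases cancel in these products. So $\pi(\Delta')=\pi(\Delta)$ where $T$ is linear, and $\pi(\Delta')=\pi(\Delta^*)$ where $T$ is antilinear.

Let $\pi$ be a character. If $\dim E_\pi\le1$, then $T$ is both linear and antilinear at $\pi$, because a conjugation of $E_\pi$ changes each vector only by a phase. If $\dim E_\pi\ge2$, some $\pi(\Delta)$ is not real: take $x_\pi=e_1$, $y_\pi=e_1+e_2$ and $z_\pi=e_1+ie_2$, with $e_1,e_2$ orthonormal.

By Proposition 2, it follows that $\Omega$ is the union of the open sets $O_{\Delta'-\Delta}$ over all triples.

Every point of $\Omega$ annihilates all commutators and all elements $\Delta'-\Delta^*$. Hence so does every point of $\overline\Omega$. Thus any $\pi\in\overline\Omega\setminus\Omega$ is a character at which all $\pi(\Delta)$ are real. Then $\dim E_\pi\le1$, so $T$ is antilinear at $\pi$. ∎

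## 4. Gluing the fibres

The fibre isometries were chosen independently at each point. The next lemma supplies the continuity needed to assemble them.

**Lemma 4.** *Let $a,b$ be elements of a C\*-algebra. Suppose $g:O_a\to\mathbb T$ satisfies $\pi(b)=g(\pi)\pi(a)$ on $O_a$. Then $g$ is continuous.*

*Proof.* Put $n=ba^*$. Then $\pi(n)=g(\pi)\pi(aa^*)$ on $O_a$, and $\pi(n)=0$ elsewhere. So $n$ is normal.

For an open set $W\subseteq\mathbb T$, let $f(\zeta)$ be the distance from $\zeta\in\mathbb C$ to the complement of the open set $\{rw:r>0,\ w\in W\}$. Then $f$ is continuous and $f(0)=0$. For $\pi\in O_a$, the spectrum of $\pi(n)$ lies in $g(\pi)[0,\infty)$ and contains a nonzero point. So $f(\pi(n))\ne0$ exactly when $g(\pi)\in W$. Therefore $g^{-1}(W)=O_{f(n)}$, which is open. ∎

We will use the following observation twice.

> (∗) If $\pi\in O_x\cap O_y$, there is $z$ in the module with $\pi\in O_{\langle x,z\rangle}\cap O_{\langle z,y\rangle}$.

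Indeed, $\{z:\pi(\langle x,z\rangle)=0\}$ and $\{z:\pi(\langle y,z\rangle)=0\}$ are proper subspaces, and a vector space is not the union of two proper subspaces.

The restriction $(Tx)|_Y$ need not be determined by $x|_Y$. For this reason we state the gluing result for indexed families.

**Proposition 5.** *Let $G,G'$ be Hilbert modules over a C\*-algebra $B$. Let $(x_i)$ be a family containing every element of $G$, and let $(y_i)$ be a family in $G'$ with the same index set. Suppose that for each $\pi\in\hat B$ there is a linear isometry $V_\pi:G_\pi\to G'_\pi$ with $(y_i)_\pi\in\mathbb T\,V_\pi(x_i)_\pi$ for all $i$.*

*Then there are a Hermitian line bundle $L$ on $O_G$, continuous unit sections $s_i$ over $O_{x_i}$, and an isometry $U:G\otimes L\to G'$ with $y_i=U(x_i\otimes s_i)$.*

*Proof.* Define $\lambda_i:O_{x_i}\to\mathbb T$ by $(y_i)_\pi=\lambda_i(\pi)V_\pi(x_i)_\pi$. On $O_{x_i}\cap O_{x_j}$ put $g_{ij}=\overline{\lambda_i}\lambda_j$. There we have
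$$\pi(\langle y_i,y_j\rangle)=g_{ij}(\pi)\,\pi(\langle x_i,x_j\rangle).$$
By Lemma 4, $g_{ij}$ is continuous on $O_{\langle x_i,x_j\rangle}$. By (∗), each point of $O_{x_i}\cap O_{x_j}$ has a neighbourhood of the form $O_{\langle x_i,x_k\rangle}\cap O_{\langle x_k,x_j\rangle}$, and on it $g_{ij}=g_{ik}g_{kj}$. So $g_{ij}$ is continuous on its whole domain.

Let $L$ be the set $O_G\times\mathbb C$, with the topology defined by the charts
$$O_{x_i}\times\mathbb C\to L,\qquad(\pi,c)\mapsto(\pi,c\lambda_i(\pi)).$$
The transition functions are the $g_{ij}$, so $L$ is a Hermitian line bundle. The formula $s_i(\pi)=(\pi,\lambda_i(\pi))$ defines a continuous unit section over $O_{x_i}$.

Every generator of $G\otimes L$ has the form $x_i\otimes fs_i$ with $f\in C_b(O_{x_i})$. Identifying $G_\pi\otimes L_\pi=G_\pi\otimes\mathbb C$ with $G_\pi$, we get
$$V_\pi(x_i\otimes fs_i)_\pi=(f\cdot y_i)_\pi\qquad\text{for all }\pi.$$
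Hence, for each $\zeta$ in the span of the generators, there is a unique $U\zeta\in G'$ with $(U\zeta)_\pi=V_\pi\zeta_\pi$ for all $\pi$. This formula shows that $U$ is a linear module map and preserves inner products. It extends by continuity to $G\otimes L$. ∎

**Proof of Theorem A.** Let $T$ be a Wigner map. With $\Omega$ as in Lemma 3, put $X_+=\hat A\setminus\Omega$ and $X_-=\overline\Omega$. Apply Proposition 5 twice, with index set $E$:

* to the families $x|_{X_+}$ and $(Tx)|_{X_+}$;
* to the families $\overline{x|_{X_-}}$ and $(Tx)|_{X_-}$.

In the second case, a conjugate-linear isometry on $E_\pi$ is regarded as a linear isometry on $\overline{E_\pi}$. This gives the stated formulas.

The set $\Omega$ is open and consists of characters, so it is the spectrum of a commutative ideal. It is therefore empty if $A$ has no nonzero commutative ideal.

Conversely, suppose the formulas hold. Then $\pi(\langle Tx,Ty\rangle)$ lies in $\mathbb T\,\pi(\langle x,y\rangle)$ for $\pi\in X_+$, and in $\mathbb T\,\overline{\pi(\langle x,y\rangle)}$ for the characters $\pi\in X_-$. So (W) holds in every irreducible representation, and hence in $A$. ∎

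**Proof of Theorem B.** Call a map $E\to E\otimes L$, $x\mapsto x\otimes s_x$, with continuous unit sections $s_x$, a *model*. A bundle $L$ admits a model exactly when $[L]\in\operatorname{Tw}(E)$. The range of a model generates $E\otimes L$, since $x\otimes fs_x=f\cdot(x\otimes s_x)$. So a map of the form (1) is equivalent to its model.

It remains to compare two models $(L,s)$ and $(L',s')$. Suppose $\iota:L\to L'$ is an isomorphism of Hermitian bundles. It induces a unitary $x\otimes t\mapsto x\otimes\iota t$, and $s'_x=\varphi_x\,\iota s_x$ for some phases $\varphi_x$. So the models are equivalent.

Conversely, suppose they are equivalent, with phases $\varphi_x$. Comparing inner products gives
$$\langle s'_x,s'_y\rangle=\langle\varphi_xs_x,\varphi_ys_y\rangle\quad\text{on }O_{\langle x,y\rangle}.$$
Both sides satisfy the identity $g_{xy}=g_{xz}g_{zy}$. By (∗), they therefore agree on all of $O_x\cap O_y$. So the local isomorphisms $\varphi_xs_x\mapsto s'_x$ agree on overlaps and define an isomorphism $L\cong L'$.

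Finally, the identity map of $E$ is a model with trivial bundle. A map is equivalent to the identity exactly when it has the form (2). ∎

## 5. Prime algebras and von Neumann algebras

**Lemma 6.** *Let $X$ be a topological space in which the closure of every open set is open. Then every continuous function from an open subset of $X$ to $\mathbb T$ extends to a continuous function $X\to\mathbb T$. Moreover, every Hermitian line bundle on an open subset of $X$ is trivial.*

*Proof.* Let $f$ be bounded, real and continuous on an open set $O$. The sets $C_t=\overline{\{f<t\}}$ are clopen and increase with $t$. On $\overline O$ define $\tilde f(p)=\inf\{t:p\in C_t\}$. This function extends $f$. It is continuous because
$$\{\tilde f<t\}=\bigcup_{s<t}C_s,\qquad\{\tilde f>t\}=\bigcup_{s>t}(\overline O\setminus C_s).$$
For a $\mathbb T$-valued function, extend its real and imaginary parts in this way. The extension has modulus one on $\overline O$, and we set it equal to $1$ elsewhere.

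Given a line bundle on an open set $Y$, Zorn's lemma provides a maximal continuous unit section $s$, defined on an open set $O\subseteq Y$. Let $t$ be a continuous unit section on any open set $O'\subseteq Y$. Write $s=ft$ on $O\cap O'$ and extend $f$ to $X$. Then $s$ and $ft$ glue, so $O'\subseteq O$ by maximality. Hence $O=Y$. ∎

**Proof of Theorem C.**

(1) Let $A$ be prime with $A\neq\mathbb C$. Every nonempty open subset of $\hat A$ is dense. This has three consequences:

* $A$ has no nonzero commutative ideal. Otherwise the characters would be dense, and $A$ would be commutative and prime, hence equal to $\mathbb C$.
* Lemma 6 applies to $\hat A$, so the bundle in (1) is trivial.
* Every continuous function from an open subset of $\hat A$ to $\mathbb T$ is constant.

Theorems A and B now give $Tx=\varphi(x)Ux$ with scalar phases.

For the converse, first let $A=\mathbb C$. Complex conjugation on $\mathbb C^2$ is a Wigner map. It is not of the stated form because it does not preserve the triple products $\Delta$.

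Now suppose $A$ is not prime, and take nonzero $a,b$ in orthogonal ideals. On $E=A$ put $T(a+b)=a-b$, and $Tx=x$ for all other $x$. Each irreducible representation annihilates $a$ or $b$, so $T$ is a Wigner map. If $Tx=\varphi(x)Ux$, then $a$, $b$ and $a+2b$ are eigenvectors of $U$. So $U$ is scalar on the span of $a$ and $b$. This contradicts $T(a+b)=a-b$.

(2) Let $I$ be a closed ideal of the von Neumann algebra $A$, and let $z$ be the unit of its weak closure. The annihilator of $I$ is $(1-z)A$. So the closure of $\hat I$ is the spectrum of $zA$, which is open. Thus Lemma 6 applies to $\hat A$.

In particular, $\overline\Omega$ is the spectrum of a commutative summand $zA$. In the proof of Theorem A we may then replace $X_+$ by the clopen set $\hat A\setminus\overline\Omega$. The two restricted modules are $E(1-z)$ and $Ez$.

By Lemma 6, both bundles are trivial and the resulting phases extend continuously to $\hat A$. By the Dauns–Hofmann theorem, these extensions are central unitaries $\varphi(x)$. The required map is $Ux=U_+(x(1-z))+U_-(\overline{xz})$.

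(3) If $O_e=O_E$, then $\operatorname{Tw}(E)$ is trivial by definition, and Theorems A and B apply.

Let $A$ be separable and stable. Then $A$ has no characters and $\hat A$ is second countable. So $O_E=\bigcup_nO_{x_n}$ for some sequence with $\|x_n\|\le1$. Choose isometries $v_n$ with orthogonal ranges in the multiplier algebra of $A$, and put $e=\sum_n2^{-n}x_nv_n^*$. Then $ev_n=2^{-n}x_n$, so $O_e=O_E$. ∎

## 6. Counterexamples to simpler forms

**Proof of Theorem D.** Let $Z=\mathbb{CP}^d$, and let $\ell$ be its tautological line bundle. We use three standard facts:

* $Z$ is simply connected.
* Any $d$ continuous sections of $\ell$ have a common zero, because the Euler class $c_1(\ell)^d$ of $\ell^{\oplus d}$ is nonzero.
* There is a continuous surjection $p:\mathbb T\to Z$, by the Hahn–Mazurkiewicz theorem.

Let $X$ be obtained by attaching the closed unit disc $\mathbb D$ to $Z$ along $p$. As a set, $X$ is the disjoint union of $Z$ and the open disc $\mathbb D^\circ$. We have
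$$A=C(X,M_d)=\{(f,g)\in C(Z,M_d)\oplus C(\mathbb D,M_d):g|_{\mathbb T}=f\circ p\}.$$

*The modules.* Complex line bundles on the circle are trivial, so we may fix a continuous unit section $\sigma$ of $p^*\ell$. For a row $u=(u_1,\dots,u_d)$ of continuous sections of $\ell$, let $\tilde u(z)\in M_{1,d}$ be the row of coordinates of $u(p(z))$ with respect to $\sigma(z)$.

Fix $m\in\{1,2\}$, and let $e_1$ be the first basis column of $\mathbb C^m$. For $n=0,1$ define
$$E_n=\{(u,v):v\in C(\mathbb D,M_{m,d}),\ v(z)=z^ne_1\tilde u(z)\text{ for }z\in\mathbb T\}.$$
These are Hilbert $A$-modules under right multiplication and the inner product $\langle(u,v),(u',v')\rangle=(u^*u',v^*v')$. Every row $u$ occurs, by Tietze's theorem. Both modules have fibre $\ell_t$ at $t\in Z$ and fibre $\mathbb C^m$ at $t\in\mathbb D^\circ$.

*A Wigner bijection.* For each $u$ choose $z_u\in\mathbb T$ with $\tilde u(z_u)=0$. This is possible because the sections have a common zero and $p$ is onto. Put
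$$\gamma_u(z)=-\overline{z_u}\,\frac{z-z_u}{\overline{z-z_u}}\qquad(z\in\mathbb D\setminus\{z_u\}).$$
Then $|\gamma_u|=1$, and $\gamma_u(z)=z$ on $\mathbb T\setminus\{z_u\}$.

If $(u,v)\in E_0$, then $v(z_u)=0$, so $\gamma_uv$ extends continuously by zero at $z_u$. Hence
$$S:E_0\to E_1,\qquad S(u,v)=(u,\gamma_uv)$$
is well defined. Multiplication by $\overline{\gamma_u}$ gives its inverse. In each fibre, $Sx$ is a unimodular multiple of $x$. So $S$ is a bijective Wigner map.

*Claim: no isometry $U:E_0\to E_1$ acts as a scalar on every fibre.* Suppose $U_t=\mu(t)\in\mathbb T$ for all $t$, and write $U(u,v)=(u',v')$. Since $u'=\mu u$ on $Z$ for every $(u,v)$, the function $\alpha=\mu|_Z$ is continuous.

Given $z\in\mathbb D$, choose $(u,v)\in E_0$ with $v(z)\ne0$. Near $z$, the function $\operatorname{tr}(v^*v')/\operatorname{tr}(v^*v)$ is continuous and agrees with $\mu$ on $\mathbb D^\circ$. So $\mu|_{\mathbb D^\circ}$ extends to a continuous function $\beta:\mathbb D\to\mathbb T$. The boundary conditions give
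$$\beta(z)=z\,\alpha(p(z))\qquad(z\in\mathbb T).$$
Since $p$ is null-homotopic, $\beta|_{\mathbb T}$ has winding number one. This is impossible for a function that extends to $\mathbb D$ without zeros, and the claim follows.

*Part 1.* Take $m=1$. All fibres are one dimensional, so by the claim there is no isometry $E_0\to E_1$ at all.

*Part 2.* Take $m=2$. The matrices
$$w(z)=\begin{pmatrix}z&-\sqrt{1-|z|^2}\\ \sqrt{1-|z|^2}&\bar z\end{pmatrix}\qquad(z\in\mathbb D)$$
are unitary, and $w(z)e_1=ze_1$ on $\mathbb T$. So $W(u,v)=(u,wv)$ is a unitary $E_0\to E_1$. Hence $T=W^{-1}S$ is a bijective Wigner map of $E_0$ onto itself.

Suppose $Tx=\varphi_x\cdot U_0x$ for an isometry $U_0$. Then $U=WU_0$ satisfies $U_tx_t\in\mathbb T\,x_t$ for all $x$ and $t$. Every nonzero vector in a fibre is then an eigenvector of $U_t$, so $U_t$ is scalar. This contradicts the claim. ∎

Two simpler examples show that the other features of Theorem A are also needed.

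**Phases need not extend beyond the support.** Let $E=A=C([0,1],M_2)$ and $x_0(t)=t1$. Put $(Tx_0)(t)=te^{i/t}1$, with value $0$ at $t=0$, and put $Tx=x$ for $x\ne x_0$. This is a Wigner map. However, $\langle T1,Tx_0\rangle$ is not a central unitary of $A$ times $\langle1,x_0\rangle$.

**The sets $X_\pm$ cannot always be disjoint.** Let $A=C[-1,1]$ and $E=\{(f,g)\in A^2:g(0)=0\}$. Choose $c_f\in\mathbb T$ with $c_f\overline{f(0)}=f(0)$. Let $T(f,g)$ equal $(f,g)$ on $[0,1]$ and $c_f(\bar f,\bar g)$ on $[-1,0]$. This Wigner map is linear exactly on $[0,1]$ and antilinear exactly on $[-1,0]$.

## 7. Proof of the numerical version

We follow Molnár's idea [M1] of extending $\theta_x\mapsto\theta_{Tx}$ to a Jordan isomorphism. As in [HO], we first recover the order from norms of products. We then obtain linearity by matching pure states.

For positive $a,b$ put
$$\tau(a,b)=\|a^{1/2}ba^{1/2}\|=\|b^{1/2}ab^{1/2}\|.$$
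In the linking algebra, $\theta_x=xx^*$ and $\langle x,y\rangle=x^*y$. Therefore
$$\|\langle x,y\rangle\|^2=\tau(\theta_x,\theta_y).\tag{7}$$

Finite sums of elements of $P(E)$ are dense in $\mathcal K(E)_+$. To see this, let $k=\sum_ix_iy_i^*$, and let $(m_{ij})$ be the positive square root of the matrix $(\langle y_i,y_j\rangle)$. Then $kk^*=\sum_j\theta_{z_j}$ with $z_j=\sum_ix_im_{ij}$, and such $k$ are dense in $\mathcal K(E)$.

The next lemma adapts the excision of pure states due to Akemann, Anderson and Pedersen [AAP].

**Lemma 7.** *For each pure state $\omega$ of $\mathcal K(E)$ there is a decreasing net $(c_\lambda)$ of norm-one elements of $P(E)$ such that $\tau(c_\lambda,a)\to\omega(a)$ for every $a\in\mathcal K(E)_+$.*

*Proof.* By the Rieffel correspondence [RW, §3.3], $\omega$ is the vector state of a unit vector $\xi$ in some fibre $E_\pi$. Lemma 1 gives $x\in E$ with $\|x\|\le1$ and $x_\pi x_\pi^*\xi=\xi$. Put $c=\theta_x$, and extend $\omega$ to the unitization of $\mathcal K(E)$. Then $\omega(cbc)=\omega(b)$ for all $b$ in the unitization.

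Let $N=\{n:\omega(n^*n)=0\}$. Since $\omega$ is pure, $\ker\omega=N+N^*$ [Pe, 3.13.6]. Let $(u_\lambda)$ be an increasing right approximate unit of positive contractions for the closed left ideal $N$. Put $e_\lambda=1-u_\lambda$. Then $\omega(e_\lambda)=\|e_\lambda\|=1$, and $\|ne_\lambda^{1/2}\|\to0$ for $n\in N$. Hence
$$\|e_\lambda^{1/2}be_\lambda^{1/2}-\omega(b)e_\lambda\|\to0\qquad\text{for every }b.$$

Set $c_\lambda=ce_\lambda c$. This net is decreasing, and $\|c_\lambda\|=\omega(c_\lambda)=1$. It lies in $P(E)$, because $c_\lambda=\theta_{y_\lambda}$ with $y_\lambda=x\langle x,e_\lambda x\rangle^{1/2}$. Finally, for $a\ge0$,
$$\tau(c_\lambda,a)=\|a^{1/2}ce_\lambda ca^{1/2}\|=\|e_\lambda^{1/2}cac\,e_\lambda^{1/2}\|\to\omega(cac)=\omega(a).\qquad∎$$

**Proof of Theorem E.** A Jordan \*-isomorphism is isometric and preserves positive square roots and products $aba$. So it preserves $\tau$, and (7) gives the "if" direction.

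Now assume (N). We may suppose $E\ne0$.

*Step 1: order.* Pure states determine positivity. So Lemma 7 shows that, for $a,b\in P(E)$,
$$a\le b\iff\tau(c,a)\le\tau(c,b)\ \text{ for all }c\in P(E).$$
The same holds in $P(F)$. By (7) and the assumption on the range of $T$, we get $\theta_x\le\theta_y$ if and only if $\theta_{Tx}\le\theta_{Ty}$. Thus $\Phi(\theta_x)=\theta_{Tx}$ is a well-defined order isomorphism $P(E)\to P(F)$. It preserves $\tau$, and hence the norm.

*Step 2: pure states.* Let $\omega$ be a pure state of $\mathcal K(E)$. Take $(c_\lambda)$ from Lemma 7 and put $d_\lambda=\Phi(c_\lambda)$. This is a decreasing net of positive elements of norm one.

Let $Q$ be the weak\* compact convex set of positive functionals of norm at most one on $\mathcal K(F)$. The sets $\{\rho\in Q:\rho(d_\lambda)=1\}$ form a decreasing net of nonempty compact faces of $Q$. Their intersection is a nonempty compact face, so it contains a pure state $\omega'$.

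For $a\in P(E)$ we have
$$\omega'(\Phi(a))=\omega'\big(d_\lambda^{1/2}\Phi(a)d_\lambda^{1/2}\big)\le\tau(d_\lambda,\Phi(a))=\tau(c_\lambda,a)\longrightarrow\omega(a).$$
Apply the same argument to $\Phi^{-1}$ and $\omega'$. It gives a pure state $\omega''$ of $\mathcal K(E)$ with
$$\omega''(a)\le\omega'(\Phi(a))\le\omega(a)\qquad(a\in P(E)).$$
Since sums from $P(E)$ are dense in the positive cone, $\omega-\omega''$ is a positive functional. Evaluating it on an approximate unit shows that its norm is zero. Therefore
$$\omega'(\Phi(a))=\omega(a)\qquad(a\in P(E)).\tag{8}$$
By symmetry, every pure state $\omega'$ of $\mathcal K(F)$ satisfies (8) for some pure state $\omega$ of $\mathcal K(E)$.

*Step 3: linear extension.* Let $t_i\in\mathbb R$ and $a_i\in P(E)$. By Step 2, the elements $\sum t_ia_i$ and $\sum t_i\Phi(a_i)$ take the same set of values on pure states. So they have equal norms, and one is positive exactly when the other is. By density, $\Phi$ extends to a surjective real-linear isometric order isomorphism between the self-adjoint parts of $\mathcal K(E)$ and $\mathcal K(F)$. Let $J$ be its complexification.

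The bidual $J^{**}$ is an order isomorphism and is isometric on self-adjoint elements. So it preserves the largest positive contraction, which is the identity. By Kadison's theorem [Ka, Corollary 5], a unital linear order isomorphism between C\*-algebras is a Jordan \*-isomorphism. Hence $J^{**}$, and therefore $J$, is a Jordan \*-isomorphism. ∎

**Proof of Corollary F.** By fullness, $\mathcal K(E)$ is Morita equivalent to $A$ and $\mathcal K(F)$ is Morita equivalent to $B$. In particular, $\mathcal K(E)$ is prime. By Herstein's theorem [He], a Jordan homomorphism onto a prime complex algebra is a homomorphism or an antihomomorphism. Applied to $J^{-1}$, this shows that $\mathcal K(E)$ is isomorphic to $\mathcal K(F)$ or to $\mathcal K(F)^{\mathrm{op}}$. The first assertion follows. It applies to all nonzero modules over simple algebras, since these are full.

Conversely, let $A,B$ be separable and simple. Let $z\ne0$ belong to an imprimitivity bimodule between $A$ and either $B$ or $B^{\mathrm{op}}$. Polar decomposition of $z$ in the bidual of the linking algebra identifies the hereditary subalgebras generated by $zz^*$ and $z^*z$. So there is a Jordan \*-isomorphism $J:D\to D'$ between nonzero hereditary subalgebras $D\subseteq A$ and $D'\subseteq B$.

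Put $E=\overline{DA}$ and $F=\overline{D'B}$. Then $\mathcal K(E)=D$ and $P(E)=D_+$, and likewise for $F$. For nonzero $a\in D_+$, the set $\{x\in E:xx^*=a\}$ contains a circle and lies in a separable metric space. So it has the cardinality of the continuum, and the same holds in $F$. We can therefore choose a bijection $T:E\to F$ with $\theta_{Tx}=J(\theta_x)$. By Theorem E, it satisfies (N). ∎
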